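\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\ext}[1]{[\![{#1}]\!]}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FA}{\mathbb{F}^\star_{\mathbb{A}}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fm}{\mathrm{Fm}}
\newcommand{\Thy}{\mathrm{Th}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Goldblatt-Thomason for $\mathrm{LE}$-logics\\ without canonical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Goldblatt-Thomason theorem of Conradie, Palmigiano and Tzimoulis for normal LE-logics of arbitrary signature. One transfer argument between saturated models replaces the enlargement property, the theory of canonical extensions and Birkhoff's theorem.
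\emph{MSC2020:} 03G10, 03B45, 03B47, 03C20.
\end{abstract}
\tableofcontents

\section{Introduction}

Normal LE-logics are the logics of bounded lattices, not necessarily distributive, with normal operations of any arity and order-type. Their polarity-based semantics \cite{Geh,GJLPT} interprets a formula as a formal concept, that is, as a set of objects together with the set of features they share. A basic question about this semantics is which classes of frames can be described by sequents. For classes closed under ultrapowers, Conradie, Palmigiano and Tzimoulis \cite{CPT} answered it with an analogue of the Goldblatt-Thomason theorem \cite{GT}: definability amounts to closure under co-products, p-morphic images and generated subframes, together with reflection of filter-ideal extensions.

Their proof has three parts. Birkhoff's theorem presents the complex algebra of a frame as a quotient of a subalgebra of a product. The theory of canonical extensions \cite{GH} lifts the quotient map and the inclusion to complete homomorphisms, and connects these with filter-ideal frames. Finally, six lemmas establish the \emph{enlargement property}: the filter-ideal extension of a frame is a p-morphic image of one of its ultrapowers.

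Goldblatt \cite{Go1,Go2} obtains an algebraic form of the enlargement property from the embedding of canonical extensions into MacNeille completions \cite{GHV}. In \cite{Go3} he proves Goldblatt-Thomason theorems for a different notion of morphism, by means of a duality. Recent theorems of this kind for fundamental logic \cite{Mas}, constructive modal logic \cite{GSC} and bi-intuitionistic logic \cite{BKO} also take the algebraic route.

Here we prove the theorem of \cite{CPT}, with the same definitions and hypotheses, using none of the three parts above. Given two models, call a concept of the first and a concept of the second \emph{matched} if satisfaction passes from either to the other along inclusions between the theories of points. When the models are modally saturated, the matched pairs form a complete subalgebra $Z$ of the product of the complex algebras. This takes one computation, which is symmetric in the two models and the same for all connectives. We apply it to a saturated model on a frame $\F$ of the given class and a model on the filter-ideal frame $\FA$. The two projections
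\[
\F^+\hookleftarrow Z\twoheadrightarrow(\FA)^+
\]
then give the required p-morphic image and generated subframe at once. Being projections, they are automatically complete homomorphisms. The only results that we import are \L o\'s's theorem and the existence of saturated ultrapowers, both of which \cite{CPT} uses as well.

Several of the ideas have precedents. The use of saturation goes back to Fine \cite{Fine}. Van Benthem's model-theoretic proof for Kripke frames \cite{vB} avoids Birkhoff's theorem by introducing a letter for each subset of a frame, and we do the same with concepts. For polarity-based models with $\Box$ and $\Diamond$, Ding, Manoorkar, Panettiere and Wang \cite{DMPW} study modal saturation, including that of filter-ideal extensions, and relate inclusion of theories to simulations; see \cite{DMPTW} for the invariance of fixed-point formulas. Section~\ref{sec:transfer} adapts this Hennessy-Milner argument. The view of the incidence relation of a polarity as a modality or an identity occurs in \cite{Har,Mo}. What we add is the algebra of matched pairs, and its use as the complex algebra of the intermediate frame.

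\paragraph{Structure of the paper.} Sections~\ref{sec:prelim} and~\ref{sec:constr} recall the definitions of \cite{CPT} in a notation that treats all connectives alike. The facts in them are known, and are proved to keep the paper self-contained. The argument itself occupies Sections~\ref{sec:transfer} and~\ref{sec:GT}. Section~\ref{sec:appl} derives canonicity and the enlargement property as by-products, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Syntax and algebraic semantics}

There are two \emph{sorts}, $1$ and $\partial$, each the opposite of the other. For a bounded lattice $\A$, let $\A^1$ be $\A$ and let $\A^\partial$ be its order dual. We write $\le^\sigma$, $\bigwedge^\sigma$ and $\bigvee^\sigma$ for the order, meets and joins of $\A^\sigma$.

Fix an LE-signature $\cL=\cL(\mathcal F,\mathcal G)$. Thus $\mathcal F$ and $\mathcal G$ are disjoint sets of symbols, and each symbol has an arity $n\ge0$ and an order-type $\varepsilon\in\{1,\partial\}^n$. We encode these data in a \emph{type}
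\[
(\sigma_0,\sigma_1,\dots,\sigma_n):=
\begin{cases}
(\partial,\varepsilon_1,\dots,\varepsilon_n)&\text{for a symbol in }\mathcal F,\\
(1,\varepsilon_1^\partial,\dots,\varepsilon_n^\partial)&\text{for a symbol in }\mathcal G,
\end{cases}
\]
where $\varepsilon_k^\partial$ is the opposite of $\varepsilon_k$. It is convenient to add two unary \emph{identities}, of types $(1,\partial)$ and $(\partial,1)$, which leave every formula and every element of an algebra unchanged. A \emph{connective} is a member of $\mathcal F\cup\mathcal G$ or an identity. Throughout, $c$ denotes a connective and $(\sigma_0,\dots,\sigma_n)$ its type.

\begin{definition}
An \emph{$\cL$-algebra}, or normal lattice expansion, is a bounded lattice $\A$ with an operation for each $c\in\mathcal F\cup\mathcal G$ which, in its $k$th argument, turns finite joins of $\A^{\sigma_k}$ into meets of $\A^{\sigma_0}$. Empty joins are included. The algebra is \emph{complete} if the lattice is complete and this holds for arbitrary joins. A subalgebra or homomorphism is \emph{complete} if it respects all meets and joins.
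\end{definition}

In particular, every connective satisfies
\begin{equation}\label{eq:tone}
a_k\le^{\sigma_k}b_k\ \text{ for }1\le k\le n\quad\Longrightarrow\quad c(\ov b)\le^{\sigma_0}c(\ov a).
\end{equation}
For any set $P$ of letters, $\Fm(P)$ is the algebra of formulas built from $P$ with $\top,\bot,\wedge,\vee$ and $\mathcal F\cup\mathcal G$. A sequent $\varphi\vdash\psi$ is \emph{valid} in $\A$ if $e(\varphi)\le e(\psi)$ for all homomorphisms $e:\Fm(P)\to\A$. A sequent has finitely many letters, so allowing uncountable $P$ does not affect what is definable.

\subsection{LE-frames and their complex algebras}

A \emph{polarity} is a triple $(W,U,N)$ with $N\subseteq W\times U$; we take $W$ and $U$ to be disjoint. Its \emph{points of sort $\sigma$} are the elements of $W^\sigma$, where $W^1:=W$ and $W^\partial:=U$. Every set of points comes with a sort. The \emph{polar} $X'$ of such a set consists of the points of the opposite sort that are $N$-related to all members of $X$. The set $X$ is \emph{stable} if $X=X''$, or equivalently if it is a polar. Intersections of stable sets are stable.

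A \emph{section} of a relation $R$ is a set obtained by fixing all coordinates but one. We put
\[
R^{(0)}[X_1,\dots,X_n]:=\{x\mid\{x\}\times X_1\times\dots\times X_n\subseteq R\},
\]
and we often omit the braces around singletons.

\begin{definition}
An \emph{$\cL$-frame} $\F$ is a polarity with a relation $R_c\subseteq W^{\sigma_0}\times\dots\times W^{\sigma_n}$ for each $c\in\mathcal F\cup\mathcal G$, all of whose sections are stable. For the two identities, $R_c$ denotes $N$ and its converse.
\end{definition}

A \emph{concept} $a$ is a pair of sets $\ext a^1\subseteq W$ and $\ext a^\partial\subseteq U$, each the polar of the other. Concepts form a complete lattice, in which $a\le^\sigma b$ iff $\ext a^\sigma\subseteq\ext b^\sigma$, and
\begin{equation}\label{eq:lattice}
\textstyle\ext{\bigwedge^\sigma_i a_i}^\sigma=\bigcap_i\ext{a_i}^\sigma,\qquad
\ext{\bigvee^\sigma_i a_i}^\sigma=\big(\bigcup_i\ext{a_i}^\sigma\big)''.
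\end{equation}
For a point $x$ of either sort $\sigma$, we write $x\Vdash a$ when $x\in\ext a^\sigma$, and $x^+$ for the concept with $\ext{x^+}^\sigma=\{x\}''$. Then $a=\bigvee^\sigma\{x^+\mid x\in\ext a^\sigma\}$ for every concept $a$.

The \emph{complex algebra} $\F^+$ is the lattice of concepts with the operations given by
\begin{equation}\label{eq:sem}
x\Vdash c(\ov a)\quad\iff\quad R_c(x,\ov y)\ \text{ for all }\ov y\Vdash\ov a.
\end{equation}
Here $x$ has sort $\sigma_0$, and $\ov y\Vdash\ov a$ means that each $y_k$ has sort $\sigma_k$ and $y_k\Vdash a_k$. The right-hand side describes an intersection of sections, so it does determine a concept. Note that \emph{\eqref{eq:sem} also holds for the identities}, where it is the definition of a concept.

\begin{lemma}\label{lem:complex}\leavevmode
\begin{enumerate}
\item If $R$ has stable sections and $X_0\times\dots\times X_n\subseteq R$, then $X_0''\times\dots\times X_n''\subseteq R$.
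\item Up to isomorphism, the complex algebras are exactly the complete $\cL$-algebras.
\end{enumerate}
\end{lemma}
\begin{proof}
1. With the other factors fixed, the inclusion says that $X_k$ lies in an intersection of sections. So the factors can be closed one at a time.

2. By \eqref{eq:sem}, $a_0\le^{\sigma_0}c(\ov a)$ iff $\ext{a_0}^{\sigma_0}\times\dots\times\ext{a_n}^{\sigma_n}\subseteq R_c$. By item 1 and \eqref{eq:lattice}, this holds for $a_k=\bigvee_i^{\sigma_k}b_i$ iff it holds for each $a_k=b_i$. Hence $\F^+$ is a complete $\cL$-algebra.

Conversely, given a complete $\cL$-algebra, let $W$ and $U$ be copies of it, let $N$ be $\le$, and let $R_c(x,\ov y)$ mean $x\le^{\sigma_0}c(\ov y)$. The stable sets of sort $\sigma$ are the principal $\le^\sigma$-downsets, and by completeness all sections are of this form. Sending an element to its two principal downsets is a lattice isomorphism, and it preserves each $c$ by \eqref{eq:tone} and \eqref{eq:sem}.
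\end{proof}

\subsection{Models}

A \emph{model over $P$} is a pair $(\F,V)$, where $V:\Fm(P)\to\F^+$ is a homomorphism. A sequent $\varphi\vdash\psi$ is \emph{true} in it if $V(\varphi)\le V(\psi)$, and \emph{valid} on $\F$ if it is valid in $\F^+$. The \emph{theory} of a class of frames consists of the sequents valid on all its members. A class is \emph{$\cL$-definable} if it consists of all frames validating some set of sequents.

We write $x\Vdash\varphi$ for $x\Vdash V(\varphi)$, and put $\Thy(x):=\{\varphi\mid x\Vdash\varphi\}$. A set of formulas is \emph{$1$-closed} if it contains $\top$ and is closed under $\wedge$, and \emph{$\partial$-closed} if it contains $\bot$ and is closed under $\vee$. If $x$ has sort $\sigma$, then $\Thy(x)$ is $\sigma$-closed.

\section{Constructions and morphisms of LE-frames}\label{sec:constr}

\subsection{Co-products}

The \emph{co-product} $\coprod_i\F_i$ of a possibly empty family of frames is formed by taking disjoint unions in both sorts. Its relations, including $N$, agree with those of $\F_i$ on tuples inside $\F_i$, and hold of every tuple of the appropriate sorts that meets two summands.

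\begin{lemma}\label{lem:coprod}
$\coprod_i\F_i$ is a frame, and $(\coprod_i\F_i)^+\cong\prod_i\F_i^+$.
\end{lemma}
\begin{proof}
For every connective, the part of $R_c^{(0)}[\ov X]$ in $\F_i$ is obtained by applying the corresponding operation of $\F_i$ to the parts of the $X_k$ in $\F_i$. So polars, concepts and operations are computed summand by summand. A section meets each summand in a section or in a whole sort, and is therefore stable.
\end{proof}

\subsection{Morphisms}

The next definition is conditions p1--p7 of \cite{CPT} in our notation. It will be used only through Lemma~\ref{lem:dual}.

\begin{definition}
Let $\F_1,\F_2$ be frames, and let $S\subseteq W_1\times U_2$ and $T\subseteq U_1\times W_2$ have stable sections. Put $D(X):=T^{(0)}[X]$ for $X\subseteq W_2$ and $D(X):=S^{(0)}[X]$ for $X\subseteq U_2$. Then $(S,T):\F_1\to\F_2$ is a \emph{p-morphism} if
\begin{itemize}
\item[(a)] $D(w)'\subseteq D(\{w\}')$ for all $w\in W_2$;
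\item[(b)] $D(\{u\mid wSu\}')\subseteq\{w\}'$ for all $w\in W_1$;
\item[(c)] $D\big((R^2_c)^{(0)}[\ov y]'\big)=(R^1_c)^{(0)}[D(y_1)',\dots,D(y_n)']$ for all $c\in\mathcal F\cup\mathcal G$ and $y_k\in W_2^{\sigma_k}$.
\end{itemize}
If for some p-morphism the map $a\mapsto S^{(0)}[\ext a^\partial]$ on $\F_2^+$ is one-to-one, then $\F_2$ is a \emph{p-morphic image} of $\F_1$. If for some p-morphism this map is onto the stable subsets of $W_1$, then $\F_1$ is a \emph{generated subframe} of $\F_2$.
\end{definition}

\begin{lemma}\label{lem:dual}
$\F_2$ is a p-morphic image of $\F_1$ iff some complete homomorphism $\F_2^+\to\F_1^+$ is injective. $\F_1$ is a generated subframe of $\F_2$ iff some such homomorphism is surjective.
\end{lemma}
\begin{proof}
A relation $S$ with stable sections induces a map $r:\F_2^+\to\F_1^+$ by $\ext{r(a)}^1=S^{(0)}[\ext a^\partial]$. For $w\in W_1$, define the concept $m(w)$ by $\ext{m(w)}^\partial=\{u\mid wSu\}$. Then
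\begin{equation}\label{eq:adj}
w\Vdash r(a)\iff m(w)\le a,
\end{equation}
so $r$ preserves all meets. Every map $r$ preserving all meets arises in this way: let $m(w)$ be the least $a$ with $w\Vdash r(a)$, and let $wSu$ mean $u\Vdash m(w)$. The sections of this relation are the stable sets $\ext{m(w)}^\partial$ and $\ext{r(u^+)}^1$. Dually, the relations $T$ with stable sections induce exactly the maps $l$ preserving all joins, by $\ext{l(a)}^\partial=T^{(0)}[\ext a^1]$.

By Lemma~\ref{lem:complex}.1, the singletons in (a) and (c) may be replaced by their closures. So (a) says that $l(w^+)\le r(w^+)$ for all $w\in W_2$. This is equivalent to $l\le r$, since every concept is a join of concepts $w^+$. Condition (b) says that $w\Vdash l(m(w))$ for all $w\in W_1$, which by \eqref{eq:adj} is equivalent to $r\le l$. When $l=r$, condition (c) says that $r$ commutes with $c$ at all tuples $(y_1^+,\dots,y_n^+)$. Taking joins $\bigvee^{\sigma_k}$ in each argument, this is equivalent to commuting with $c$ everywhere. Hence the maps $r$ induced by p-morphisms are exactly the complete homomorphisms.
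\end{proof}

\subsection{Filter-ideal frame}

\begin{definition}
The \emph{filter-ideal frame} $\FA$ of an $\cL$-algebra $\A$ has as points of sort $\sigma$ the filters of $\A^\sigma$, the improper one included. For every connective,
\[
R_c(X_0,\dots,X_n)\quad\iff\quad c(\ov a)\in X_0\ \text{ for some }\ov a\in X_1\times\dots\times X_n.
\]
In particular, a filter and an ideal of $\A$ are $N$-related iff they intersect. The \emph{filter-ideal extension} of a frame $\F$ is $\F^\star_{\F^+}$. A class \emph{reflects} these extensions if it contains $\F$ whenever it contains $\F^\star_{\F^+}$.
\end{definition}

\begin{lemma}\label{lem:fi}
$\FA$ is a frame. The rule $X\Vdash\widehat a\iff a\in X$ defines an embedding $a\mapsto\widehat a$ of $\A$ into $(\FA)^+$, and every concept of $\FA$ is a join of meets of concepts $\widehat a$.
\end{lemma}
\begin{proof}
$R_c(X_0,\dots,X_n)$ holds iff $a_0\le^{\sigma_0}c(a_1,\dots,a_n)$ for some $a_j\in X_j$. Fix $k$ and the $X_j$ with $j\ne k$. For each choice of $a_j\in X_j$ ($j\neq k$), the solutions $a_k$ form an ideal of $\A^{\sigma_k}$. By \eqref{eq:tone} these ideals form a directed family, so their union $Y$ is an ideal of $\A^{\sigma_k}$. The section in question is $\{Y\}'$, which is stable.

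Next, $c(\ov a)\in X_0$ iff $R_c(X_0,\ov X)$ holds whenever $a_k\in X_k$ for $1\le k\le n$; for `if', take principal filters and use \eqref{eq:tone}. For the identities, this says that $\widehat a$ is a concept. For the other connectives, it says that $a\mapsto\widehat a$ preserves them. Finite meets and joins are preserved by the first equation in \eqref{eq:lattice}, and principal filters show that the map is injective.

Finally, polars in $\FA$ are upward closed under inclusion. So if a filter $F$ satisfies a concept $b$, then $F^+\le\bigwedge_{a\in F}\widehat a\le b$. Thus $b$ is the join of these meets.
\end{proof}

\subsection{Ultrapowers}

We regard a model as a first-order structure, with predicates for the sorts, the relations, and the sets $\ext{V(p)}^\sigma$ for $p\in P$. Being a model is expressed by first-order sentences. By induction on $\varphi$, using \eqref{eq:lattice} and \eqref{eq:sem}, each set $\ext{V(\varphi)}^\sigma$ is defined by a first-order formula that does not depend on the model. By \L o\'s's theorem, a structure and its ultrapowers satisfy the same sentences. So an ultrapower of $(\F,V)$ is a model on an ultrapower of $\F$, and the same sequents are true in both.

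A structure is \emph{$\omega$-saturated} if every set of first-order formulas, in finitely many variables and with finitely many parameters, is satisfiable in it as soon as all its finite subsets are.

\begin{thm}[Keisler, Kunen; see {\cite[Theorems 6.1.4 and 6.1.8]{CK}}]\label{thm:KK}
Every first-order structure, in a language of any cardinality, has an $\omega$-saturated ultrapower.
\end{thm}

\section{Transfer property for LE-logics}\label{sec:transfer}

In classical modal logic, modally equivalent points of modally saturated models are bisimilar \cite[Section 2.5]{BRV}, and so they agree on infinitary formulas too. We need a counterpart of this fact. As there is no negation, inclusion of theories takes the place of equivalence (cf.\ \cite{DMPW}). For points $x$ and $y$ of the same sort, in models over the same letters, write $x\sqsubseteq y$ if $\Thy(x)\subseteq\Thy(y)$.

\begin{definition}\label{def:sat}
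A model is \emph{modally saturated} if the following holds for every connective $c$, every point $x$ of sort $\sigma_0$, and all $\sigma_k$-closed sets $\Gamma_k$ ($1\le k\le n$). If $R_c(x,\ov y)$ for all $y_k\in W^{\sigma_k}$ with $\Gamma_k\subseteq\Thy(y_k)$, then $x\Vdash c(\ov\varphi)$ for some $\varphi_k\in\Gamma_k$.
\end{definition}

\begin{definition}
Let $(\F_1,V_1)$ and $(\F_2,V_2)$ be models over $P$. A pair $(a,b)\in\F_1^+\times\F_2^+$ is \emph{$\sigma$-matched} if, for all points $x_1$ of $\F_1$ and $x_2$ of $\F_2$ of sort $\sigma$,
\[
x_1\sqsubseteq x_2\text{ and }x_1\Vdash a\ \Longrightarrow\ x_2\Vdash b,
\qquad\quad
x_2\sqsubseteq x_1\text{ and }x_2\Vdash b\ \Longrightarrow\ x_1\Vdash a.
\]
It is \emph{matched} if it is $\sigma$-matched for both sorts.
\end{definition}

\begin{thm}[Transfer property]\label{thm:transfer}
If both models are modally saturated, then the matched pairs form a complete subalgebra of $\F_1^+\times\F_2^+$ that contains every pair $(V_1(\varphi),V_2(\varphi))$.
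\end{thm}
\begin{proof}
We claim that, for every connective $c$,
\begin{center}
if each $(a_k,b_k)$ is $\sigma_k$-matched, then $(c(\ov a),c(\ov b))$ is $\sigma_0$-matched.
\end{center}
By symmetry it suffices to check the first implication. Let $x_1\sqsubseteq x_2$, $x_1\Vdash c(\ov a)$ and $\ov z\Vdash\ov b$. By \eqref{eq:sem} we must show that $R_c(x_2,\ov z)$. Any tuple $\ov y$ in $\F_1$ with $z_k\sqsubseteq y_k$ for all $k$ satisfies $\ov y\Vdash\ov a$ by hypothesis, and hence $R_c(x_1,\ov y)$. Modal saturation therefore gives $\varphi_k\in\Thy(z_k)$ with $x_1\Vdash c(\ov\varphi)$. Then $x_2\Vdash c(\ov\varphi)$, and so $R_c(x_2,\ov z)$. This proves the claim.

Applied to the two identities, the claim shows that a pair is $1$-matched iff it is $\partial$-matched. Applied to the other connectives, it shows that the matched pairs are closed under them. By the first equation in \eqref{eq:lattice}, the $1$-matched pairs are closed under all meets and the $\partial$-matched pairs under all joins. Finally, $(V_1(\varphi),V_2(\varphi))$ is matched by the definition of $\sqsubseteq$.
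\end{proof}

The theorem will be applied to models of the following two kinds.

\begin{lemma}\label{lem:sat}\leavevmode
\begin{enumerate}
\item Every $\omega$-saturated model is modally saturated.
\item For every homomorphism $e:\Fm(P)\to\A$, the model $(\FA,V_e)$ with $V_e(\varphi):=\widehat{e(\varphi)}$ is modally saturated. In it, $\Thy(X)=e^{-1}[X]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c$, $x$ and the $\Gamma_k$ satisfy the premise of Definition~\ref{def:sat}.

1. The first-order conditions `$y_k\in\ext{V(\varphi)}^{\sigma_k}$', for $1\le k\le n$ and $\varphi\in\Gamma_k$, cannot be satisfied together with $\neg R_c(x,\ov y)$. So the same is true of finitely many of them. As $\Gamma_k$ is $\sigma_k$-closed, those concerning $y_k$ can be merged into a single $\varphi_k\in\Gamma_k$. Then $x\Vdash c(\ov\varphi)$ by \eqref{eq:sem}.

2. By Lemma~\ref{lem:fi}, this is a model and $\Thy(X)=e^{-1}[X]$. The upward closure $Y_k$ of $e[\Gamma_k]$ in $\A^{\sigma_k}$ is a filter of $\A^{\sigma_k}$ with $\Gamma_k\subseteq\Thy(Y_k)$, so $R_c(x,\ov Y)$. That is, $c(\ov a)\in x$ for some $\ov a$ and some $\varphi_k\in\Gamma_k$ with $e(\varphi_k)\le^{\sigma_k}a_k$. By \eqref{eq:tone}, $e(c(\ov\varphi))\in x$.
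\end{proof}

\section{The Goldblatt-Thomason theorem for LE-logics}\label{sec:GT}

\begin{prop}\label{prop:easy}
Validity of a sequent is preserved by co-products, p-morphic images and generated subframes, and it passes from $\F^\star_{\F^+}$ to $\F$.
\end{prop}
\begin{proof}
Products, subalgebras and homomorphic images preserve validity. Now apply Lemmas~\ref{lem:coprod}, \ref{lem:dual} and~\ref{lem:fi}.
\end{proof}

\begin{prop}\label{prop:key}
Let $(\F,V)$ be an $\omega$-saturated model over $P$, and let $e:\Fm(P)\to\A$ be a homomorphism onto an $\cL$-algebra such that, for all $\varphi$ and $\psi$,
\begin{equation}\label{eq:sep}
V(\varphi)\le V(\psi)\quad\Longrightarrow\quad e(\varphi)\le e(\psi).
\end{equation}
Then $\FA$ is a generated subframe of a p-morphic image of $\F$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sat} and Theorem~\ref{thm:transfer}, the matched pairs for $(\F,V)$ and $(\FA,V_e)$ form a complete subalgebra $Z$ of $\F^+\times(\FA)^+$. Its two projections are complete homomorphisms.

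\emph{The projection to $(\FA)^+$ is surjective.} Its image contains every $\widehat a$, since $e$ is onto, and is closed under all meets and joins. So Lemma~\ref{lem:fi} applies.

\emph{The projection to $\F^+$ is injective.} Let $(a_1,b_1),(a_2,b_2)\in Z$ with $b_1\not\le b_2$; we show that $a_1\not\le a_2$. There are a filter $F\Vdash b_1$ and an ideal $I\Vdash b_2$ with $F\cap I=\varnothing$. For all $\varphi\in\Thy(F)$ and $\psi\in\Thy(I)$ we then have $e(\varphi)\not\le e(\psi)$. So by \eqref{eq:sep} there is a pair $(w,u)\in(W\times U)\setminus N$ in $\F$ with $w\Vdash\varphi$ and $u\Vdash\psi$. Since $\Thy(F)$ is $1$-closed and $\Thy(I)$ is $\partial$-closed, $\omega$-saturation gives one such pair for all $\varphi$ and $\psi$ at once. Then $F\sqsubseteq w$ and $I\sqsubseteq u$, so $w\Vdash a_1$ and $u\Vdash a_2$. As $(w,u)\notin N$, it follows that $a_1\not\le a_2$.

By Lemma~\ref{lem:complex}.2, $Z\cong\mathbb H^+$ for some frame $\mathbb H$. By Lemma~\ref{lem:dual}, $\mathbb H$ is a p-morphic image of $\F$, and $\FA$ is a generated subframe of $\mathbb H$.
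\end{proof}

\begin{thm}[Conradie, Palmigiano and Tzimoulis \cite{CPT}]\label{thm:GT}
For any LE-signature $\cL$ and any class $\K$ of $\cL$-frames closed under ultrapowers, the following are equivalent:
\begin{enumerate}
\item $\K$ is $\cL$-definable;
\item $\K$ reflects filter-ideal extensions and is closed under co-products, p-morphic images and generated subframes.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:easy} shows that 1 implies 2. Assume 2, and let $\mathbb G$ be a frame validating the theory of $\K$. We must show that $\mathbb G\in\K$.

Put $\A:=\mathbb G^+$ and $P:=\{p_a\mid a\in\A\}$, and let $e:\Fm(P)\to\A$ be the homomorphism with $e(p_a)=a$. If $e(\varphi)\not\le e(\psi)$, then $\varphi\vdash\psi$ is not valid in $\A$, so it is false in some model on a frame in $\K$. Choose one such model for each such sequent. By Lemma~\ref{lem:coprod}, their valuations combine into a valuation on the co-product of their frames, which satisfies \eqref{eq:sep}. By Theorem~\ref{thm:KK}, this model has an $\omega$-saturated ultrapower $(\F,V)$. Then \eqref{eq:sep} still holds, and $\F\in\K$.

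Proposition~\ref{prop:key} now gives $\F^\star_{\mathbb G^+}\in\K$, and reflection gives $\mathbb G\in\K$.
\end{proof}

\section{Applications}\label{sec:appl}

Two statements associated with the algebraic proof follow from the same construction. The first is a canonicity result in the style of Fine (cf.\ \cite{Fine,Go2}).

\begin{cor}
Let $\K$ be closed under co-products and ultrapowers. If an $\cL$-algebra $\A$ validates the theory of $\K$, then so does $\FA$.
\end{cor}
\begin{proof}
The second paragraph of the proof of Theorem~\ref{thm:GT} applies to any such $\A$. Conclude by Propositions~\ref{prop:key} and~\ref{prop:easy}.
\end{proof}

\begin{cor}[Enlargement property \cite{CPT}]
For every frame $\mathbb G$, the frame $\F^\star_{\mathbb G^+}$ is a p-morphic image of an ultrapower of $\mathbb G$.
\end{cor}
\begin{proof}
Take $\A=\mathbb G^+$ and $e$ as in the proof of Theorem~\ref{thm:GT}, and let $(\F,V)$ be an $\omega$-saturated ultrapower of the model $(\mathbb G,e)$. Both \eqref{eq:sep} and its converse hold. So for each point $w$ of sort $1$ in $\F$, the set $F_w:=e[\Thy(w)]$ is a filter with $\Thy(F_w)=\Thy(w)$. For a pair $(a,b)$ in the algebra $Z$ of Proposition~\ref{prop:key}, it follows that $w\Vdash a$ iff $F_w\Vdash b$. Thus $b$ determines $a$, and $(\FA)^+\cong Z$ embeds completely into $\F^+$. Apply Lemma~\ref{lem:dual}.
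\end{proof}

\section{Conclusions}\label{sec:concl}

\paragraph{Present contributions.} The hard direction of the theorem has been reduced to Theorem~\ref{thm:transfer}, Lemma~\ref{lem:sat} and Proposition~\ref{prop:key}. No operation or homomorphism is lifted to a canonical extension, and no particular pair of relations has to be checked to be a p-morphism.

\paragraph{Elementary classes.} Ultrapowers serve only to find an $\omega$-saturated elementary extension whose frame stays in $\K$. When $\K$ is elementary, any such extension will do. Theorem~\ref{thm:KK} can then be replaced by the usual construction from compactness and elementary chains.

\end{document}
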